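# EXACT LARGE-SPIN EXPONENTS FOR THE GAP AND THE SPINON STRING TENSION OF SPIRAL HEISENBERG CHAINS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We solve in closed form the one-loop renormalization group flow of any finite-range Heisenberg chain with a nondegenerate classical spiral, keeping both spin-wave velocities. For large spin $S$ the gap is proportional to $S^{3/2}e^{-AS}$, and it is the same at zero momentum and at the spiral wave vector. For integer $S$ the spinons are confined, with a string tension $e^{-BS^2+O(S)}$. The exponents $A$ and $B$ and the spin-spin correlation function are given by elementary integrals involving one cubic polynomial. We also find a spin-flop transition at an exponentially small field.

&nbsp;

Haldane's prediction of a gap in integer-spin antiferromagnetic chains [1] has recently been proved for the unfrustrated spin-1 chain [2]. Much less is known when frustration turns the classical ground state into a spiral. The three-boson mean field theory of Rao and Sen [3] gives two different, exponentially small gaps, one at zero momentum and one at the spiral wave vector. That theory is controlled for $SO(N)$ spins with $N\to\infty$, but not for ordinary spins.

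For ordinary spins the controlled limit is large $S$. There the chain is described by an $SO(3)$ sigma model [4–6], similar to that of the triangular antiferromagnet [7], with two spin-wave velocities. The most complete treatment that we know is Ref. [6]. It integrated the one-loop equations numerically, observed that they approach the Lorentz invariant $O(4)$ model, and inferred the existence of massive spin-1/2 particles (spinons). It also argued that tunnelling between two topological sectors is allowed for integer $S$, without computing its size. For $S=1$, numerical work finds spinons which are confined except at a first-order transition [8].

In this paper, we show that the flow with two velocities can be integrated exactly. This gives the gap exponent in closed form for arbitrary exchange couplings, the power of $S$ in front of the exponential, and the correlation function. We then compute the tunnelling amplitude, whose logarithm turns out to be quadratic in $S$.

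The solution of the flow and our bound on the vortex action are exact calculations. To apply them to the chain we use the long-wavelength expansion, the loop expansion in $1/S$, and the known spectrum of the $O(4)$ model. The conclusions are thus asymptotic results of field theory, not theorems about the lattice Hamiltonian.

Consider the chain

$$H=\sum_n\sum_{r\ge1}J_r\,\mathbf S_n\cdot\mathbf S_{n+r},\qquad J(k)=\sum_r J_r\cos kr, \tag{1}$$

with finitely many nonzero $J_r$ and unit lattice spacing. We assume that $J(k)$ is minimal only at $\pm\theta$, where $0<\theta<\pi$ and $\theta\ne\pi/2$, and that $J''\equiv J''(\theta)>0$. The classical ground states are then the spirals $\mathbf S_n=S(\mathbf e_1\cos n\theta+\mathbf e_2\sin n\theta)$. The couplings are held fixed as $S\to\infty$.

The spin-wave spectrum is

$$\omega_k^2=2S^2\,[J(k)-J(\theta)]\,[J(k+\theta)+J(k-\theta)-2J(\theta)]. \tag{2}$$

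Put $j_0=J(0)-J(\theta)$ and $j_2=J(2\theta)-J(\theta)$. The mode at $k=0$ is a rotation about $\mathbf e_3=\mathbf e_1\times\mathbf e_2$, with velocity $c_3=S\sqrt{2j_0J''}$. The modes at $\pm\theta$ are rotations about $\mathbf e_1$ and $\mathbf e_2$, with velocity $c_1=c_2=S\sqrt{(j_0+j_2)J''}$.

Tilting all spins out of the plane by a small angle $\eta$ gives a moment $S\eta$ and costs $S^2j_0\eta^2$ per site. Changing the in-plane angles by $-\eta\sin n\theta$ gives a moment $S\eta/2$ and costs $S^2(j_0+j_2)\eta^2/4$. The susceptibilities $\chi_a$ and stiffnesses $\rho_a=\chi_ac_a^2$ are therefore

$$\chi_3=\frac1{2j_0},\qquad \chi_1=\frac1{2(j_0+j_2)},\qquad \rho_3=2\rho_1=S^2J''. \tag{3}$$

We define the dimensionless couplings $K_a=\sqrt{\chi_a\rho_a}$ and the ratios $W=K_3/K_1$ and $\kappa=c_3/c_1$. At the lattice scale $K_1=\alpha S$, $W=w$ and $\kappa=2/w$, where

$$\alpha=\frac12\sqrt{\frac{J''}{j_0+j_2}},\qquad w=\sqrt{2\Big(1+\frac{j_2}{j_0}\Big)}\ \ge\sqrt2 . \tag{4}$$

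The model of Ref. [3] has $J_1=1$ and $J_2=\delta>1/4$. For this model, and for its ferromagnetic counterpart $J_1=-1$,

$$\cos\theta=-\frac{J_1}{4\delta},\qquad w^2=2+2(1+2\cos\theta)^2,\qquad \alpha=\frac{\cot(\theta/2)}{w}. \tag{5}$$

We now let the frame $R=(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ vary slowly. Its angular velocities are $\Omega^3_\mu=\mathbf e_2\cdot\partial_\mu\mathbf e_1$ and cyclic permutations. The Euclidean action is [4–6]

$$\mathcal A=\frac12\int d\tau\,dx\sum_{a=1}^3\Big[\chi_a(\Omega^a_\tau)^2+\rho_a(\Omega_x^a)^2\Big],\qquad \chi_2=\chi_1,\quad \rho_2=\rho_1 . \tag{6}$$

This form is preserved by renormalization. Spin rotation symmetry excludes a potential. A lattice translation rotates the frame about $\mathbf e_3$ by $\theta$, so terms that break the symmetry about this axis need at least three derivatives. Reflection sends $x\to-x$ and reverses $\mathbf e_2$ and $\mathbf e_3$. It excludes $\Omega^3_\tau$, $\Omega^a_\tau\Omega^a_x$ and a Wess–Zumino term.

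Two terms remain. The combination $\Omega^1_\tau\Omega^2_x-\Omega^2_\tau\Omega^1_x$ is a total derivative for smooth fields. The term $\Omega^3_x$ is absorbed by shifting the pitch to $\theta_S=\theta+O(1/S)$. Singular fields will be treated below.

To obtain the flow, take a background in which one component $\Omega_\mu^a=\Omega$ is a nonzero constant, and rotate the frame by small angles $\phi_a$ about its own axes. Let $(a,b,d)$ be cyclic, and let $f=\chi$ if $\mu=\tau$ and $f=\rho$ if $\mu=x$. The background adds

$$\tfrac12\Omega^2\big[(f_d-f_a)\phi_b^2+(f_b-f_a)\phi_d^2\big]+\Omega\,(f_b+f_d-f_a)\,\phi_b\partial_\mu\phi_d$$

to the quadratic Lagrangian. With $D_a=\chi_a\nu^2+\rho_ak^2$ and $(k_\tau,k_x)=(\nu,k)$, the Gaussian integral gives

$$\delta f_a=\int\frac{d\nu\,dk}{(2\pi)^2}\left[\frac{f_d-f_a}{D_b}+\frac{f_b-f_a}{D_d}-\frac{k_\mu^2(f_b+f_d-f_a)^2}{D_bD_d}\right]. \tag{7}$$

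We integrate over all $\nu$ and over a shell of width $dl$ in $\ln|k|$, so that $e^l$ is the length scale. In units of $dl/2\pi$, the integral of $1/D_b$ is $1/K_b$, and that of $k^2/D_bD_d$ is $1/[K_bK_d(c_b+c_d)]$. Replacing $k^2$ by $\nu^2$ multiplies the latter by $c_bc_d$. If a prime on a coupling denotes $2\pi K_1\,d/dl$, we find

$$\begin{aligned}(\ln\chi_3)'&=-\frac W{2\kappa},& (\ln\rho_3)'&=-\frac{W\kappa}2,\\ (\ln\chi_1)'&=-1+\frac W{1+\kappa},& (\ln\rho_1)'&=-1+\frac{W\kappa}{1+\kappa}.\end{aligned} \tag{8}$$

These are equivalent to Eq. (28) of Ref. [6]. For $\kappa=1$ they reduce to the Ricci flow of a squashed three-sphere, which is well understood [7,9]. The chain, however, generally has $\kappa\neq1$.

The equations become tractable if the velocity mismatch is measured by $z=(\kappa-1)^2/4\kappa$. Since $\kappa+1/\kappa=2+4z$, sums and differences of Eqs. (8) give

$$(\ln K_1)'=-1+\frac W2,\qquad (\ln W)'=1-W(1+z),\qquad z'=-Wz\Big(z+\frac32\Big). \tag{9}$$

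Introduce a new flow parameter $s$ by $s'=-Ws/2$, with $s=1$ at $l=0$, and denote $d/ds$ by a dot. Then

$$s\dot z=z(2z+3),\qquad s\dot W=2W(1+z)-2,\qquad \frac{s\dot K_1}{K_1}=\frac2W-1 . \tag{10}$$

The first equation is separable, and the other two are then linear. Their solution is

$$K_1=\frac{\alpha S\,s}{P(s)},\qquad W=\frac{2P(s)}{Q(s)},\qquad z=\frac{3p_3s^3}{2Q(s)}, \tag{11}$$

where

$$P(s)=p_0+p_2s^2+p_3s^3,\qquad Q(s)=2P-s\dot P=2p_0-p_3s^3 .$$

To verify Eqs. (11), substitute them in Eqs. (10) and use $s\dot Q=-2zQ$ and $s\dot P=2P-Q$. The initial values fix $P(1)=1$, $p_3=4z/3W$ and $p_2=1-(1+2z)/W$, with $W$ and $z$ taken at $l=0$. For the chain this means

$$p_0=\frac{w^2+8w+4}{12w^2},\qquad p_2=\frac34-\frac1{w^2},\qquad p_3=\frac{(2-w)^2}{6w^2}. \tag{12}$$

We have $p_0>0$, $p_2\ge1/4$, $p_3\ge0$ and $Q(s)\ge Q(1)=2/w$. The solution is therefore regular for $0<s\le1$. As $s\to0$,

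$$K_1\propto Ss,\qquad W-1=O(s^2),\qquad \kappa-1=O(s^{3/2}).$$

Thus every chain of the form (1) flows to the $O(4)$ point, and all three modes reach strong coupling at the same scale.

The scale follows from $dl=-2\pi\alpha S\,(Q/P^2)\,ds$. Because $Q/P^2=d(s/P)/ds+1/P$, we obtain

$$l(s)=2\pi\alpha S\left[1-\frac s{P(s)}+\int_s^1\frac{du}{P(u)}\right]. \tag{13}$$

Strong coupling is reached at $l=AS$, where

$$\boxed{\,A=2\pi\alpha\left[1+\int_0^1\frac{ds}{P(s)}\right]=2\pi\alpha\left[1+\sum_j\frac{\ln(1-1/s_j)}{\dot P(s_j)}\right]}\tag{14}$$

and the $s_j$ are the roots of $P$.

The common limiting velocity $v$ can be found in the same way. Eqs. (8) give $s\dot c_1/c_1=-(\kappa-1)/(\kappa+1)$. The square of this quantity is $z/(1+z)=3p_3s^3/(4p_0+p_3s^3)$. Hence

$$v=c_1\exp\left[\pm\frac2{\sqrt3}\,\sinh^{-1}\sqrt{\frac{p_3}{4p_0}}\right], \tag{15}$$

where $c_1$ has its lattice value and the sign is that of $2-w$.

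Higher loops do not change $A$, but they determine the power of $S$ in the gap. Let $T$ be the distance in $l$ that remains before the one-loop flow reaches strong coupling. As a function of the running couplings, $T$ is given by the integral in Eq. (14), with those couplings used as initial values. It is homogeneous of degree one in $(\chi_a,\rho_a)$ and smooth near $W=\kappa=1$. The $n$-loop term of the $\beta$-function has degree $1-n$, so

$$\frac{dT}{dl}=-1-\frac{g(W,\kappa)}T+O(T^{-2}) \tag{16}$$

with a smooth function $g$.

At $W=\kappa=1$ the action is locally that of the $O(4)$ model with coupling $t=1/4K_1=\pi/T$. Its universal two-loop flow [10] is $dt/dl=t^2/\pi+t^3/2\pi^2$, which gives $g(1,1)=1/2$. Along our trajectory $T\propto Ss$ for small $s$, and $g-1/2=O(s^{3/2})$. The integral $\int(g-\frac12)\,dT/T$ therefore converges to a constant independent of $S$. Corrections to the lattice values of the couplings shift the initial $T$ by another constant. Consequently, for $1\ll T\ll S$,

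$$l+T-\tfrac12\ln T=AS-\tfrac12\ln S+\text{const}.$$

The left side is minus the logarithm of the $\Lambda$-parameter of the $O(4)$ model. That model has a single multiplet of four particles and no bound states, and their mass $m$ is a pure number times $v\Lambda$ [11]. They are the spinons, carrying spin 1/2 and charge $\pm1/2$ under rotations about $\mathbf e_3$. Since $v\propto S$,

$$\boxed{\,m=\frac v\xi=C\,S^{3/2}e^{-AS}\,[1+o(1)]\,}\tag{17}$$

where $C$ depends only on the $J_r$. The anisotropy left at the scale $\xi$ is $O(S^{-3/2})$. Spin operators create spinons in pairs, so the gap of the chain is $2m$.

Let us compare this with the mean field theory. In our notation the two exponents of Ref. [3] are $2\pi\alpha w/3$ and $2\pi\alpha/3$. For $J_1=1$ and $\delta=1/2$ they equal $1.21$ and $0.86$, whereas Eqs. (14) and (15) give $A\simeq5.76$ and $v\simeq1.12\,c_1$. For $w\to2$, which for $J_1=1$ occurs at both ends of the spiral range, $P=(1+s^2)/2$ and

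$$A=\pi\Big(1+\frac\pi2\Big)\cot\frac\theta2 .$$

The mean field gaps are thus exponentially too large, and the difference between their exponents does not survive for ordinary spins.

We turn to the spin-spin correlation function. Averaging over one shell multiplies $\mathbf e_1$ by $1-\frac12\langle\phi_2^2+\phi_3^2\rangle$, where $\langle\phi_a^2\rangle=dl/2\pi K_a$, and similarly for $\mathbf e_2$. The amplitude $Z$ of the two-point function therefore obeys $(\ln Z)'=-1-1/W$. By Eqs. (11),

$$\frac{s\dot Z}Z=\Big(2-\frac{s\dot P}P\Big)\Big(2-\frac{s\dot P}{2P}\Big).$$

Integrating from $s=1$, we obtain

$$\langle\mathbf S_0\cdot\mathbf S_n\rangle\simeq S^2\cos n\theta_S\;\frac{s^4}{P(s)^3}\,\exp\left[-\frac12\int_s^1\frac{u\dot P(u)^2}{P(u)^2}\,du\right],\qquad l(s)=\ln n . \tag{18}$$

This holds as $S\to\infty$ at any fixed value of $(\ln n)/S$ between $0$ and $A$.

At $n\sim\xi$ we have $s\sim1/S$, so the amplitude has fallen from $S^2$ to order $S^{-2}$. Beyond $\xi$ the two-spinon threshold dominates. The $O(4)$ spinons reflect with amplitude $-1$ at zero relative momentum [11], so their form factor vanishes linearly in the relative rapidity $\beta$. The large-$n$ limit of $\int d\beta\,\beta^2K_0\big((2n/\xi)\cosh\frac\beta2\big)$, with $K_0$ the Bessel function, then gives

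$$\langle\mathbf S_0\cdot\mathbf S_n\rangle\propto S^{-2}\cos n\theta_S\,(\xi/n)^2\,e^{-2n/\xi}. \tag{19}$$

This form holds up to the much larger confinement length found below.

We must still justify the restriction to smooth fields. Since $\pi_1(SO(3))=Z_2$, the theory has space-time vortices [12], which are the tunnelling events of Ref. [6]. Their effect can be found by integrating the vortex action against the running coupling, an idea used for classical $RP^{N-1}$ models in Ref. [13]. With two velocities, we first have to identify the vortex of least action.

We claim that, with the couplings frozen at any point of the trajectory (11), every vortex has action at least $\pi K_1$ per unit of $\ln r$. To see this, rescale $\tau$ so that $c_1=1$, and write $x+i\tau=re^{i\varphi}$. The Cauchy–Schwarz inequality gives

$$(\Omega^3_\varphi)^2\le r^2q(\varphi)\,\big[\kappa^{-1}(\Omega^3_\tau)^2+\kappa(\Omega^3_x)^2\big],\qquad q=\kappa\cos^2\varphi+\kappa^{-1}\sin^2\varphi,$$

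and $\int_0^{2\pi}q\,d\varphi=2\pi(1+2z)$. On a circle around the vortex, define

$$L=\oint\sqrt{(\Omega^1_\varphi)^2+(\Omega^2_\varphi)^2}\;d\varphi,\qquad \Theta=\oint\Omega^3_\varphi\,d\varphi .$$

Applying Cauchy–Schwarz once more, now to the angular integrals, we get

$$\frac{d\mathcal A}{d\ln r}\ge\frac{K_1}{4\pi}\left[L^2+\frac W{1+2z}\,\Theta^2\right]. \tag{20}$$

The exact solution shows that

$$W-1-2z=\frac{2p_2s^2}{Q}>0, \tag{21}$$

so the bracket in Eq. (20) is at least $L^2+\Theta^2$.

Now reparametrize the loop $R(\varphi)$ so that the integrand of $L$ is constant. Then rotate the frame about $\mathbf e_3$ by a periodic angle so that $\Omega^3_\varphi$ is constant too. Neither step changes $L$, $\Theta$ or the homotopy class. The new loop has length $\sqrt{L^2+\Theta^2}$, and a noncontractible loop in $SO(3)$ has length at least $2\pi$. Hence $d\mathcal A/d\ln r\ge\pi K_1$, as claimed. Equality holds for a uniform rotation by $2\pi$ about $\mathbf e_1$.

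Fluctuations about this vortex change the action per unit $l$ by $O(1)$. The vortex amplitude $y$ therefore obeys

$$\frac{d\ln y}{dl}=-\pi K_1+O(1). \tag{22}$$

The $O(1)$ term and the core action each contribute $O(S)$ to $\ln y$. The two-loop shift of $K_1$ is $O(\ln(S/T))$, and its integral over $l$ is also $O(S)$. The leading term follows from Eqs. (11) and (13), together with $sQ/P^3=d(s^2/2P^2)/ds+s/P^2$. We find $\pi\int K_1\,dl=BS^2$, where

$$\boxed{\,B=\pi^2\alpha^2\left[1+2\int_0^1\frac{s\,ds}{P(s)^2}\right]}\tag{23}$$

For $J_1=1$, this gives $B\simeq3.94$ at $\delta=1/2$, and $B=\frac34\pi^2\cot^2(\theta/2)$ as $w\to2$. Vortices are thus negligible at all scales up to $\xi$, which justifies Eqs. (17) and (18).

They do matter at longer distances. Without vortices, a long ring has two sectors, in which the $SU(2)$ lift of $R$ is periodic or antiperiodic. The two are degenerate up to terms that decay exponentially with the length. A vortex exchanges them. To first order in $y$, their sum and difference become two vacua whose energy densities differ by $\epsilon\sim(v/\xi^2)\,|y(\ln\xi)|$. A spinon reverses the relative sign of the sectors, so it is a domain wall between these vacua, and $\epsilon$ is its string tension.

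For half-integer $S$ the Berry phases cancel this splitting, while for integer $S$ they do not [6]. For integer $S$ we therefore obtain

$$\boxed{\,\ln\epsilon=-BS^2+O(S)\,}\tag{24}$$

The exception is the neighbourhood of any couplings at which the core amplitude accidentally vanishes. There the tension is smaller still.

Since $\epsilon\xi\ll m$, the confined pair is nonrelativistic, as in the Ising problem of Ref. [14]. Its relative Hamiltonian is $2m-(v^2/m)\partial_x^2+\epsilon x$ on $x>0$. The reflection amplitude $-1$ imposes a node at $x=0$ in every internal channel. The lowest levels are

$$\Delta_j=2m+\Big(\frac{v^2\epsilon^2}{m}\Big)^{1/3}|a_j|, \tag{25}$$

where $a_j$ are the zeros of the Airy function. The size of these states is $(v^2/m\epsilon)^{1/3}\gg\xi$.

Each level contains sixteen states, split only at the higher order $\epsilon\xi$. A charge $\pm1$ about $\mathbf e_3$ carries momentum $\pm\theta_S$. The sixteen states therefore form four triplets and four singlets, each set lying at momenta $0,0,\pm\theta_S$. In particular, the gaps at zero momentum and at the spiral wave vector differ by at most $e^{-BS^2+O(S)}$.

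The unequal velocities have one further consequence. A uniform field $h\gg m$ stops the flow at $l\simeq\ln(S/h)$ and favours the axis with the larger susceptibility. For $J_1=1$ we have $\kappa>1$, and $\chi_3/\chi_1=W/\kappa$. Since $W>1$ as well, $W-\kappa$ has the sign of

$$(W-1)^2-4zW=-\frac{s^3}{Q^2}\,\big(3p_3^2s^3-4p_2^2s+12p_0p_3\big). \tag{26}$$

The cubic in brackets is convex for $s>0$ and positive at $s=0$. Unless $\delta=1/2$, it is negative at $s=1$, because $\chi_3>\chi_1$ on the lattice. It thus has exactly one root $s_f$ in $(0,1)$.

The susceptibilities cross at the field $h_f$ given by $\ln(S/h_f)=l(s_f)+O(1)$. Above $h_f$ the spiral forms a cone about the field, as it does classically. For $m\ll h\ll h_f$ its plane contains the field. A flow with equal velocities would miss this transition.

To conclude, the large-spin exponents of a spiral Heisenberg chain are determined by the two numbers $\alpha$ and $w$, through the cubic $P$. There is one mass scale, $S^{3/2}e^{-AS}$, and for integer spin a much smaller confinement scale, $e^{-BS^2+O(S)}$. We have not computed the constant $C$, which requires the full function $g$ and the $1/S$ corrections on the lattice. Nor have we found the sign of the vortex core amplitude, which decides which of the two vacua is lower.
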